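# How many rules does an extension of Abelian logic need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the semilinear extensions of Abelian logic that are axiomatizable by countably many infinitary rule schemes, and show that one scheme then suffices. The logic of every nontrivial countable totally ordered abelian group needs exactly $\aleph_1$ schemes. For $\mathbb Z$, $\mathbb Q$ and all groups between them, we give explicit axiomatizations of this optimal size. This solves two axiomatization problems of Cintula, Jankovec and Noguera and disproves their conjecture on the logic of $\mathbb Z$.

## 1. Introduction

All ℓ-groups are abelian, and a *chain* is a totally ordered one. Formulas are ℓ-group terms over a countably infinite set of variables, with $\varphi\to\psi$ written as $\psi-\varphi$. An evaluation $e$ *satisfies* $\varphi$ if $e(\varphi)\ge0$. Each class $K$ of ℓ-groups thus defines a consequence relation $\models_K$. The class of all ℓ-groups gives *Abelian logic* $\mathrm{Ab}$.

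A *logic* will mean a substitution-invariant consequence relation in this language that contains $\mathrm{Ab}$. It is *semilinear* if it equals $\models_K$ for a class $K$ of chains.

A *rule* $\Gamma\rhd\varphi$ may have infinitely many premises and variables. **Rules are always schemes:** a rule together with all its substitution instances counts once. The least logic containing a set $\mathcal R$ of rules is $\mathrm{Ab}+\mathcal R$. Put
$$\operatorname{ax}(L)=\min\{|\mathcal R| : L=\mathrm{Ab}+\mathcal R\}.$$
The *∨-form* $\rho^\vee$ of a rule $\rho=(\Gamma\rhd\varphi)$ is $\{\psi\vee z:\psi\in\Gamma\}\rhd\varphi\vee z$, where $z$ is a new variable.

### Previous results

The best results I know are those of Cintula, Jankovec and Noguera [CJN].

* They prove ${\models_{\mathbb R}}=\mathrm{Ab}+\mathrm{Arch}^\vee$, where Arch is $\{nx-y:n\in\omega\}\rhd x$ (Theorem 3.4). They ask whether Arch itself suffices.
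* They give a sufficient condition for semilinearity: axiomatizability by the ∨-forms of countably many rules, each in finitely many variables (Corollary 2.13). It rests on the infinitary Lindenbaum lemma [BCL, CN].
* They show that the subfields of $\mathbb R$ give $2^{2^{\aleph_0}}$ different logics. They also observe that rules in finitely many variables cannot axiomatize $\models_{\mathbb Z}$.

They call the explicit axiomatization of $\models_{\mathbb Z}$ and $\models_{\mathbb Q}$ a major open challenge. Their Conjecture 3.8 is that ${\models_{\mathbb Z}}=\mathrm{Ab}+\mathrm{Arch}^\vee+\mathrm{IDC}^\vee$, where
$$\{x_n-2x_{n+1},\ 4x_{n+1}-x_n:n\in\omega\}\rhd -x_0.\tag{IDC}$$
Their candidate for $\models_{\mathbb Q}$ consists of $\mathrm{Arch}^\vee$ and the ∨-forms of the rules
$$\{y-q_jx_0,\ r_jx_0-y:j\in\omega\}\rhd -x_0.\tag{$\mathrm{str}_\gamma$}$$
Here $\gamma>0$ is irrational, $q_j\uparrow\gamma$ and $r_j\downarrow\gamma$ are rational, and denominators are cleared.

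The later papers [J1, HJ, JP] concern pointed and modal expansions. I know of no earlier solution of these problems, although I have not seen the full text of the thesis [J2].

### New results

Let $\mathrm{Fm}$ be the countable discrete set of formulas. Rules are points of the Polish space $2^{\mathrm{Fm}}\times\mathrm{Fm}$. Let $\mathcal T(L)\subseteq2^{\mathrm{Fm}}$ be the set of theories (deductively closed sets) of $L$.

Let $Y_n$ be the compact Yosida space of $u$ in the free ℓ-group on $u,x_1,\dots,x_n$, and let $A_f$ be the chain at the point $f\in Y_n$. These are defined in §6.

**Theorem A.** *For a semilinear logic $L$, the following are equivalent.*

1. *$\operatorname{ax}(L)\le1$.*
2. *$\operatorname{ax}(L)\le\aleph_0$.*
3. *$L$ is axiomatized by an analytic set of rules.*
4. *$L$ is axiomatized by countably many rules, each in finitely many variables.*
5. *$\mathcal T(L)$ is Borel.*
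6. *$\mathcal T(L)$ is coanalytic.*
7. *A chain is a model of $L$ whenever its finitely generated subgroups are, and $\{f\in Y_n:A_f\text{ is a model of }L\}$ is $G_\delta$ for every $n$.*

*If these conditions fail and $L$ is $\mathbf\Sigma^1_2$ as a set of rules, then $\operatorname{ax}(L)=\aleph_1$.*

Thus the finite-variable method used for $\mathbb R$ in [CJN] covers every semilinear logic that has an analytic axiomatization.

**Theorem B.**

1. *Let $A$ be an ℓ-group with $|A|<2^{\aleph_0}$, and let $L\supseteq{\models_A}$ be any consistent logic. Then $\mathcal T(L)$ is not coanalytic, and no analytic set of rules axiomatizes $L$.*
2. *$\operatorname{ax}(\models_A)=\aleph_1$ for every nontrivial countable chain $A$.*
3. *$\operatorname{ax}(\models_F)\ge\aleph_1$ for every proper subfield $F$ of $\mathbb R$, with equality if $F$ is Borel.*

**Theorem C.** *For every group $A$ with $\mathbb Z\subseteq A\subseteq\mathbb Q$, the explicit rules $\rho^A_\alpha$ of §3 satisfy*
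$${\models_A}=\mathrm{Ab}+\{\rho^A_\alpha:0<\alpha<\omega_1\}.$$
*Moreover, ${\models_{\mathbb R}}=\mathrm{Ab}+\mathrm{Arch}$.*

All results are proved in ZFC. By Theorem B, the axiomatizations in Theorem C have the least possible size, and the two systems proposed in [CJN] are incomplete. Proposition 3.1 also refutes both systems by one elementary example.

## 2. Preliminaries

A *model* of $L$ is an ℓ-group validating all rules of $L$. Models are closed under subalgebras and products. We use the following known facts.

* **(F1)** If $I$ is an ℓ-ideal and $g\notin I$, some homomorphism onto a chain kills $I$ but not $g$. The ℓ-ideal generated by $d\ge0$ is $\{g:|g|\le kd\text{ for some }k\}$ [AF].
* **(F2)** Every logic is complete with respect to its countable models, by the Lindenbaum–Tarski construction [CJN, §2]. In particular, $\mathbb Z$ is a model of every consistent logic.
* **(F3)** A rule with finitely many premises that holds in $\mathbb Z$ belongs to $\mathrm{Ab}$ (Khisamiev; see [CJN, Corollary 2.18]).
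* **(F4)** Let $\mathcal R$ be a countable set of rules, each in finitely many variables. Then $\mathrm{Ab}+\{\rho^\vee:\rho\in\mathcal R\}$ is semilinear, and a chain is a model of it iff the chain validates $\mathcal R$ [CJN, Lemma 2.10, Corollary 2.13].
* **(F5)** (Hurewicz) If a coanalytic subset $P$ of a Polish space is not $G_\delta$, there is a Cantor set $C$ such that $C\cap P$ is countable and dense in $C$ [K, 21.18].
* **(F6)** The set of ill-founded trees on $\omega$ is not coanalytic [K, 27.1]. Every $\mathbf\Sigma^1_2$ set, and so every coanalytic set, is a union of $\aleph_1$ Borel sets [K, 38.8].

**Lemma 2.1.** *Every homomorphic image of a finitely generated chain embeds in that chain.*

*Proof.* Subgroups of chains are subalgebras. Hence the image is a finitely generated torsion-free group, and so is free abelian. The surjection therefore has a group section $s$. Since $s(a)\le0$ implies $a\le0$, the section is an order embedding. ∎

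**Lemma 2.2.** *If $\mathcal R$ is analytic, then $\mathcal T(\mathrm{Ab}+\mathcal R)$ is coanalytic. It is Borel if $\mathcal R$ is countable and each of its rules has finitely many variables.*

*Proof.* Add the finite Hilbert system of $\mathrm{Ab}$ to $\mathcal R$. A set $\Theta$ fails to be a theory iff there are $(\Gamma\rhd\varphi)\in\mathcal R$ and a substitution $\tau$ with $\tau[\Gamma]\subseteq\Theta$ and $\tau\varphi\notin\Theta$. This condition is analytic. Under the second hypothesis there are only countably many substitution instances, so it is Borel. ∎

## 3. Explicit axiomatizations

### The rules

For $0<\alpha<\omega_1$, fix ordinals $\alpha[m]<\alpha$ for $m\in\omega$, such that every $\beta<\alpha$ satisfies $\beta\le\alpha[m]$ for all large $m$. For finite sequences $s$, put $\alpha[\varnothing]=\alpha$, and put $\alpha[s^\frown m]=(\alpha[s])[m]$ as long as $\alpha[s]>0$. Let
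$$F_\alpha=\{s\in\omega^{<\omega}:\alpha[s]\text{ is defined and equals }0\}.$$
Every infinite sequence has a nonempty initial segment in $F_\alpha$. This device is familiar from the $\alpha$-large sets of Ketonen and Solovay [KS].

Fix $\mathbb Z\subseteq A\subseteq\mathbb Q$. For $n\ge1$ and $m\ge0$, define a finite nonempty set and a formula:
$$H_{n,m}=\{q\in\mathbb Q: nq\in A,\ m!\,q\in\mathbb Z,\ |q|\le m\},$$
$$\delta_{n,m}(x)=\bigwedge_{q\in H_{n,m}}\bigl|\,m!\,x-(m!\,q)u\,\bigr|.$$
In a chain with $u>0$, we have $\delta_{n,m}(x)=0$ iff $x=qu$ (in the divisible hull) for some $q\in H_{n,m}$.

Take variables $x_{n,s},y_{n,s}$ for $n\ge1$ and $s\in\omega^{<\omega}$. For nonempty $s$, put
$$d_{n,s}=\bigvee_{i<|s|}\delta_{n,s_i}(x_{n,s|i}).$$
The rule $\rho^A_\alpha$ is
$$\bigl\{(y_{n,s}-ku)\vee(k\,d_{n,s}-u)\ :\ n,k\ge1,\ s\in F_\alpha\bigr\}\ \rhd\ -u .$$

### Proof of Theorem C

**Soundness.** Take an evaluation in $A$ with $u>0$, and write $u=n/l$ with $n,l$ positive integers. For $x\in A$ we have $n(x/u)=lx\in A$. So $x/u\in H_{n,m}$ for some $m$.

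Choose $s_0,s_1,\dots$ recursively so that $x_{n,s|i}/u\in H_{n,s_i}$, and stop on reaching a sequence $s\in F_\alpha$. Then $d_{n,s}=0$. For $k\ge1$ with $ku>y_{n,s}$, the corresponding premise fails.

**Completeness.** By (F2), it suffices to show that every countable ℓ-group $G$ validating all the rules embeds in a power of $A$. Suppose that $G$ does not. Then some nonzero $u\ge0$ is killed by every homomorphism $G\to A$.

List the nonnegative elements of $G$ as $g_0,g_1,\dots$. For $n\ge1$, let $T_n$ be the tree of all $s\in\omega^{<\omega}$ such that $u$ is not in the ℓ-ideal generated by $\{\delta_{n,s_i}(g_i):i<|s|\}$.

*Each $T_n$ is well-founded.* Suppose $a$ is an infinite branch. By (F1), some homomorphism $h$ onto a chain kills all $\delta_{n,a(i)}(g_i)$ and has $h(u)>0$. Then each $h(g_i)$, and hence each $h(g)$, has the form $q\,h(u)$ with $nq\in A$. The map $g\mapsto nq$ is a homomorphism $G\to A$ sending $u$ to $n$, a contradiction.

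Let $\operatorname{rk}_n$ be the rank function of $T_n$, so that proper extensions have smaller rank. Choose $\alpha<\omega_1$ greater than every $\operatorname{rk}_n(\varnothing)$. If $t\in T_n$ and $\alpha[t]$ is defined and exceeds $\operatorname{rk}_n(t)$, choose $N_{n,t}\in\omega$ such that
$$\alpha[t^\frown m]\ge\operatorname{rk}_n(t)\quad\text{for all }m\ge N_{n,t}.$$
Otherwise put $N_{n,t}=0$. Evaluate $x_{n,t}$ as $g_{|t|}+N_{n,t}u$.

*For every $s\in F_\alpha$, the element $u$ lies in the ℓ-ideal generated by $d_{n,s}$.* If not, some homomorphism $h$ onto a chain has $h(u)>0$ and $h(d_{n,s})=0$. For each $i<|s|$ we then have
$$h(g_i)=q_i\,h(u),\qquad q_i\ge0,\qquad q_i+N_{n,s|i}\in H_{n,s_i}.$$
It follows that $s_i\ge N_{n,s|i}$ and $q_i\in H_{n,s_i}$. So $h$ kills each $\delta_{n,s_i}(g_i)$, which gives $s\in T_n$. By induction, $\alpha[s|i]>\operatorname{rk}_n(s|i)$ for all $i\le|s|$, the induction step being
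$$\alpha[s|(i+1)]\ge\operatorname{rk}_n(s|i)>\operatorname{rk}_n(s|(i+1)).$$
This contradicts $\alpha[s]=0$.

For each $n$ and each $s\in F_\alpha$, we can therefore choose $M\ge1$ with $Md_{n,s}\ge u$. Evaluate $y_{n,s}$ as $Mu$. In the corresponding premises, the first disjunct is nonnegative for $k\le M$ and the second is nonnegative for $k\ge M$. So $\rho^A_\alpha$ gives $u\le0$, a contradiction.

**The reals.** By [CJN, Theorem 3.4] and (F2), it suffices to verify $\mathrm{Arch}^\vee$ in every ℓ-group validating Arch. Suppose $(nx-y)\vee z\ge0$ for all $n$, and put $v=-((x\vee z)\wedge0)$.

In each chain quotient, either $v=0$ or both $x,z<0$. In the second case $nv\le-nx\le-y$. By (F1), $nv\le|y|$ holds in the ℓ-group for all $n$. Arch, applied to $-v$ and $-|y|$, gives $v\le0$. Hence $x\vee z\ge0$. ∎

### An explicit counterexample

**Proposition 3.1.** *There is a countable ℓ-group that validates $\mathrm{Arch}^\vee$, $\mathrm{IDC}^\vee$ and all $\mathrm{str}_\gamma^\vee$, but is not a model of $\models_{\mathbb Q}$, and hence not of $\models_{\mathbb Z}$.*

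*Proof.* Let $P=\mathbb R\setminus\mathbb Q$. For $r\in\mathbb Q$ and $t\in P$, put $w_r(t)=\lfloor1/|t-r|\rfloor$. Let $G\subseteq\mathbb R^P$ be generated by $1$, the identity function and all the $w_r$. Its members are continuous on $P$, and it validates $\mathrm{Arch}^\vee$ because $\mathbb R$ does.

Fix $r\in\mathbb Q$. On some right neighbourhood of $r$, each $g\in G$ has the form $a+bt+cw_r(t)$ with $a,b,c\in\mathbb Z$. Indeed, this holds for the generators. It is preserved by the group operations, and also by the lattice operations, because such a function has constant sign on a small right neighbourhood. Consequently the right limit $g(r+)$ exists and lies in $(\mathbb Z+r\mathbb Z)\cup\{\pm\infty\}$.

Suppose $\mathrm{IDC}^\vee$ or $\mathrm{str}_\gamma^\vee$ fails in $G$. By continuity, there are an open interval $J$ and $\varepsilon>0$ such that $z<0$ and $\varepsilon\le x_0\le1/\varepsilon$ on $J\cap P$. The premises without $z$ hold there, and they force each of their variables to be bounded on $J\cap P$. Right limits at a rational $r\in J$ then refute IDC or $\mathrm{str}_\gamma$ in $\mathbb Z+r\mathbb Z\cong\mathbb Z$. But both rules hold in $\mathbb Z$.

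Finally, consider the rule
$$\{(y_r-ku)\vee(k|qx-pu|-u):\ r=p/q\text{ in lowest terms},\ k\ge1\}\rhd-u .$$
It holds in $\mathbb Q$: if $u>0$, take $r=x/u$ and $k$ large. It fails in $G$ for $u=1$, $x=\mathrm{id}$ and $y_r=w_r$, because $w_r(t)<k$ implies $k|t-r|>1$. ∎

## 4. Merging rules

The first lemma shows that any proper semilinear extension of $\mathrm{Ab}$ can simulate the choice of a natural number.

**Lemma 4.1.** *Let $K$ be a class of chains with ${\models_K}\ne\mathrm{Ab}$. There are formulas $\sigma_0,\sigma_1,\dots$, in a variable $u$ and a countably infinite set $W$ of other variables, with these properties.*

* **(S1)** *If $e$ is an evaluation in a member of $K$ and $e(u)>0$, then $e(\sigma_m)<0$ for some $m$.*
* **(S2)** *For each $m$, some evaluation $z_m$ in $\mathbb Z$ has $z_m(u)=1$ and satisfies $\sigma_j$ for all $j<m$.*

*Proof.* Choose a rule $\Gamma\rhd\varphi$ that is valid in $K$, does not belong to $\mathrm{Ab}$, and does not contain $u$. Let the $\sigma_j$ list $\Gamma\cup\{-\varphi-u\}$. Then (S1) is immediate. By (F3), each finite subset of $\Gamma$ is satisfied in $\mathbb Z$ by an evaluation with $\varphi\le-1$. This gives (S2). ∎

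If $v\ge0$ in an ℓ-group, then $n\mapsto nv$ is an ℓ-group homomorphism from $\mathbb Z$. Hence:

$(*)$ The evaluation $u\mapsto v$, $w\mapsto z_m(w)v$ for $w\in W$, satisfies $\sigma_j$ for all $j<m$.

**Proposition 4.2.** *Let $L$ be semilinear and let $\mathcal R\subseteq L$ be analytic. There is a single rule $\rho\in L$ with $\mathcal R\subseteq\mathrm{Ab}+\rho$.*

*Proof.* We may assume that $\mathcal R\neq\varnothing$ and that $L={\models_K}\ne\mathrm{Ab}$, where $K$ is a class of chains. Take disjoint copies $W_i$ of $W$ for $i\in\omega$. Let $\sigma^i_m$ be $\sigma_m$ written in the variables $u,W_i$. By a fixed renaming, assume that none of these variables occurs in $\mathcal R$.

Choose a continuous surjection $a\mapsto(\Gamma_a\rhd\varphi_a)$ from $\omega^\omega$ onto $\mathcal R$, and put
$$\Delta_a=\Gamma_a\cup\{-(\varphi_a\wedge0)-u\}.$$
List all formulas as $\psi_0,\psi_1,\dots$. For $t\in\omega^{<\omega}$, let $\theta_t$ be the meet of $0$ and those $\psi_j$ with $j<|t|$ that belong to $\Delta_a$ for every $a\supseteq t$. Extending $t$ only adds conjuncts. By continuity, an evaluation satisfies $\Delta_a$ iff it satisfies $\theta_{a|n}$ for all $n$.

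Write $t\le s$ if $t$ and $s$ have the same length and $t_i\le s_i$ for all $i$. Let $\rho$ be
$$\Bigl\{\bigvee_{i<|s|}\sigma^i_{s_i}\ \vee\ \bigvee_{t\le s}\theta_t\ :\ s\in\omega^{<\omega}\Bigr\}\rhd-u .$$

*The rule $\rho$ belongs to $L$.* Suppose $e$ satisfies its premises in a member of $K$, and $e(u)>0$. By (S1), choose $b\in\omega^\omega$ with $e(\sigma^i_{b(i)})<0$ for all $i$. For each $n$, the premise indexed by $b|n$ gives some $t\le b|n$ with $e(\theta_t)\ge0$. These sequences $t$ form an infinite finitely branching tree. By König's lemma, $e$ satisfies some $\Delta_a$. Since $\mathcal R\subseteq L$, we get $e(\varphi_a)\ge0$. The extra formula in $\Delta_a$ then gives $e(u)\le0$, a contradiction.

*The rule $\rho$ implies $\mathcal R$.* Let $G$ be any ℓ-group validating $\rho$, and let $e$ satisfy $\Gamma_a$ in $G$. Redefine $e(u)=-(e(\varphi_a)\wedge0)\ge0$, and evaluate each $W_i$ as in $(*)$ with $m=a(i)$. Then $e$ satisfies $\Delta_a$.

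Consider the premise indexed by $s$, where $|s|=n$. If $s_i<a(i)$ for some $i$, then $e(\sigma^i_{s_i})\ge0$. Otherwise $a|n\le s$, and $e(\theta_{a|n})\ge0$. So all premises hold. Hence $e(u)\le0$, which means $e(\varphi_a)\ge0$. Now apply (F2). ∎

## 5. Coding trees by theories

Let $B$ be a chain and $0<b\in B$. Let $B^b$ be the quotient of $B$ by the convex subgroup $\{x:n|x|<b\text{ for all }n\}$. Call $(B,b)$ *reduced* if this subgroup is zero. The image of $b$ in $B^b$ is positive and gives a reduced pair.

Let $V\ni u$ be a countable set of variables, and let $C$ be a compact metrizable space. A family of surjective evaluations onto chains,
$$e_c:\mathrm{Fm}(V)\to A_c\qquad(c\in C),$$
is *tame* if it has the following properties.

* **(T1)** $e_c(u)>0$, and $(A_c,e_c(u))$ is reduced.
* **(T2)** $\{c:e_c(\varphi)<0\}$ is open for each $\varphi$.
* **(T3)** Either $V$ is finite, or for each $\varphi$ there is $n\ge1$ such that every $e_c$ satisfies $(-\varphi)\vee(n\varphi-u)$.

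Tameness is preserved by restriction to a closed subset of $C$. All our lower bounds come from the next proposition.

**Proposition 5.1.** *Let $K$ be a class of chains closed under subgroups and isomorphisms, and let $L$ be a logic with $\mathrm{Ab}\ne{\models_K}\subseteq L$. Suppose there are a tame family over $2^\omega$ and a countable dense set $D\subseteq2^\omega$ such that*

* *$A_c$ is a model of $L$ for $c\in D$, and*
* *$A_c\notin K$ for $c\notin D$.*

*Then $\mathcal T(L)$ is not coanalytic.*

*Proof.* We construct a Borel map $T\mapsto\Theta_T$ such that $\Theta_T$ is an $L$-theory iff the tree $T$ is ill-founded. By (F6), this suffices. We may restrict to trees with nodes of every finite length, by taking a disjoint union with a fixed well-founded tree that has this property.

**Construction.** Enumerate $D=\{d_k:k\in\omega\}$. Let $\lambda(c,d)\le\omega$ be the length of the longest common initial segment of $c$ and $d$. Define a closed subset of $2^\omega\times(\omega^\omega)^\omega$ by
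$$X_T=\{(c,a):\ a_k|n\in T\text{ for all }k\text{ and all finite }n\le\lambda(c,d_k)\}.$$
Every $c\notin D$ is the first coordinate of a point of $X_T$. If $(d_k,a)\in X_T$, then $a_k$ is a branch of $T$.

Apply Lemma 4.1 to $K$. After renaming, assume that the set of all variables is the disjoint union of $V$ and copies $W_{k,i}$ of $W$, for $k,i\in\omega$. Let $\sigma_m^{k,i}$ be the corresponding copy of $\sigma_m$.

For each $(c,a)$, extend $e_c$ to an evaluation $E_{c,a}$ in $A_c$. To do so, evaluate $W_{k,i}$ as in $(*)$, with $v=e_c(u)$ and $m=a_k(i)$. Thus
$$E_{c,a}(\sigma^{k,i}_m)<0\ \Longrightarrow\ a_k(i)\le m.\tag{1}$$

For every formula $\varphi$, the set $\{(c,a):E_{c,a}(\varphi)<0\}$ is open. Indeed, $\varphi$ involves only finitely many blocks $W_{k,i}$. Once the corresponding numbers $a_k(i)$ are fixed, $E_{c,a}(\varphi)=e_c(\varphi')$ for a fixed $\varphi'\in\mathrm{Fm}(V)$, and (T2) applies.

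Put
$$\Theta_T=\{\varphi: E_{c,a}(\varphi)\ge0\text{ for all }(c,a)\in X_T\}.$$
By this openness, any dense subset of $X_T$ defines the same set $\Theta_T$.

**Step 1: two dense subsets.** Fix a countable set $D'\subseteq2^\omega\setminus D$ that is dense in $2^\omega$. We claim that the points with $c\in D'$ are dense in $X_T$. If $T$ is ill-founded, so are the points with $c\in D$.

Let $(c,a)\in X_T$ and $m\in\omega$. For all $c'$ close enough to $c$, we have $\lambda(c',d_k)\le\lambda(c,d_k)$ for every $k<m$. So we may replace $c$ by $c'$ and keep $a_0,\dots,a_{m-1}$. It remains to choose $a_k$ for $k\ge m$. If $c'\in D'$, let $a_k$ extend a node of $T$ of length $\lambda(c',d_k)$. If $T$ is ill-founded and $c'\in D$, let $a_k$ be a branch of $T$. This proves the claim.

**Step 2: the map is Borel.** By Step 1, $\varphi\notin\Theta_T$ iff there are $c\in D'$, $m\in\omega$ and $s_0,\dots,s_{m-1}\in\omega^{<\omega}$ such that:

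* $|s_k|\ge\lambda(c,d_k)$ and $s_k|\lambda(c,d_k)\in T$ for all $k<m$;
* $E_{c,a}(\varphi)<0$ whenever $a_k\supseteq s_k$ for all $k<m$.

There are countably many choices of these data. The first condition is clopen in $T$, and the second does not involve $T$. So $T\mapsto\Theta_T$ is Borel.

**Step 3: ill-founded trees.** If $T$ is ill-founded, then by Step 1, $\Theta_T$ is the set of formulas satisfied by a family of evaluations in the chains $A_c$ with $c\in D$. These chains are models of $L$, so $\Theta_T$ is an $L$-theory.

**Step 4: well-founded trees.** Let $T$ be well-founded. Since $X_T\ne\varnothing$, we have $-u\notin\Theta_T$. We show that $\Theta_T\models_K-u$. It follows that $\Theta_T$ is not an $L$-theory.

Suppose that $e$ satisfies $\Theta_T$ in a member of $K$, and $e(u)>0$. List the formulas that are negative under $e$ as $\psi_0,\psi_1,\dots$. As $e$ takes values in a chain, $\psi_0\vee\dots\vee\psi_j$ is negative under $e$, and so is not in $\Theta_T$. Choose $(c^j,a^j)\in X_T$ at which this join is negative. Then, for every $\psi$,
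$$e(\psi)<0\ \Longrightarrow\ E_{c^j,a^j}(\psi)<0\text{ for all large }j.\tag{2}$$

For each $k,i$, property (S1) gives $m$ with $e(\sigma^{k,i}_m)<0$. By (1) and (2), the sequence $(a^j_k(i))_{j}$ is bounded. Passing to a subsequence, we may therefore assume that $(c^j,a^j)$ converges to some $(c,a)\in X_T$. Since $T$ has no branch, $c\notin D$.

Let $\varphi\in\mathrm{Fm}(V)$ with $e_c(\varphi)<0$. By (T1), $e_c(n\varphi+u)<0$ for some $n\ge1$. By (T2), the same holds at $c^j$ for all large $j$. Applying (2) to $-(n\varphi+u)$ shows that $e(n\varphi+u)\le0$. Hence $e(\varphi)<0$. We have proved
$$e(\varphi)\ge0\ \Longrightarrow\ e_c(\varphi)\ge0\qquad(\varphi\in\mathrm{Fm}(V)).\tag{3}$$
Therefore $e(\varphi)\mapsto e_c(\varphi)$ is a well-defined homomorphism $\pi$ from the chain $B=e[\mathrm{Fm}(V)]\in K$ onto $A_c$.

If $V$ is finite, Lemma 2.1 gives $A_c\in K$. Otherwise, suppose $e(\varphi)>0$, and take $n$ from (T3). The formula $(-\varphi)\vee(n\varphi-u)$ belongs to $\Theta_T$, so $e(n\varphi-u)\ge0$. By (3), $e_c(\varphi)>0$. Thus $\pi$ is injective, and again $A_c\in K$. Both cases contradict $c\notin D$. ∎

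The following use of Hurewicz's theorem is in the spirit of the Kechris–Louveau–Woodin dichotomy for σ-ideals of compact sets [KLW].

**Corollary 5.2.** *Let $L$ be semilinear, with $\mathcal T(L)$ coanalytic. For every tame family, the set $P=\{c:A_c\text{ is a model of }L\}$ is $G_\delta$.*

*Proof.* We may assume $L\ne\mathrm{Ab}$. Extend each $e_c$ by zero to the variables outside $V$. Every evaluation in $A_c$ has the form $e_c\circ\tau$ for a substitution $\tau$. Hence $c\in P$ iff $\{\varphi:e_c(\varphi)\ge0\}\in\mathcal T(L)$. By (T2), this set of formulas is a Borel function of $c$. So $P$ is coanalytic.

If $P$ is not $G_\delta$, restrict the family to a Cantor set $C'$ given by (F5). Apply Proposition 5.1 with $D=C'\cap P$, and with $K$ the class of all chains that are models of $L$. It contradicts the hypothesis on $\mathcal T(L)$. ∎

## 6. Proof of Theorem A

### The Yosida spaces

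Let $V_n=\{u,x_1,\dots,x_n\}$. For a surjective evaluation $e$ of $\mathrm{Fm}(V_n)$ onto a chain $B$ with $e(u)>0$, define
$$f_e(\varphi)=\sup\{p/q:\ p\in\mathbb Z,\ q\ge1,\ p\,e(u)\le q\,e(\varphi)\}\in[-\infty,\infty].$$
Let $Y_n\subseteq[-\infty,\infty]^{\mathrm{Fm}(V_n)}$ be the set of all these functions. If $f_{e_j}\to f$, then a nonprincipal ultraproduct $e$ of the $e_j$, viewed as a map onto its range, satisfies $f_e=f$. So $Y_n$ is closed, and hence compact and metrizable.

The image of $e(\varphi)$ in $B^{e(u)}$ is negative iff $f_e(\varphi)<0$. The induced evaluation onto $B^{e(u)}$ therefore depends, up to isomorphism, only on $f=f_e$. Denote it by $e_f:\mathrm{Fm}(V_n)\to A_f$. The family $(e_f)_{f\in Y_n}$ is tame. It has two further properties.

**(Y1)** *Every closed subset of $Y_n$ has the form $[\Gamma]=\{f:e_f\text{ satisfies }\Gamma\}$ for some $\Gamma\subseteq\mathrm{Fm}(V_n)$.*

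Indeed, $f(\varphi)<p/q$ iff $f(q\varphi-pu)<0$, and $f(\varphi)>p/q$ iff $f(pu-q\varphi)<0$. The sets $\{f:f(\psi)<0\}$ are closed under finite intersections, by taking joins of formulas. So they form a base.

**(Y2)** *Every nontrivial finitely generated chain is isomorphic to some $A_f$.*

Such a chain has finite rank, so it has a least nonzero convex subgroup. Send $u$ to a positive element of that subgroup, and send the $x_i$ to generators. The resulting pair is reduced.

### The equivalences

The implications (1)⇒(2)⇒(3) and (4)⇒(2) are trivial, as is (5)⇒(6). Proposition 4.2 gives (3)⇒(1). Lemma 2.2 gives (3)⇒(6) and (4)⇒(5). It remains to prove (6)⇒(7)⇒(4).

**(6)⇒(7).** The $G_\delta$ assertion follows from Corollary 5.2.

Let $B$ be a nontrivial chain whose finitely generated subgroups are models of $L$. Evaluations have countable range, so we may assume that $B$ is countable. The chain $B$ embeds in $\prod_{b>0}B^b$. By Lemma 2.1, every finitely generated subgroup of $B^b$ embeds in a finitely generated subgroup of $B$, and so is a model of $L$. It therefore suffices to treat the case in which $(B,b)$ is reduced for some $b$.

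Let $b_0,b_1,\dots$ list each element of $B$ infinitely often. For $c\in2^\omega$, put
$$e_c(u)=b,\qquad e_c(x_i)=c(i)\,b_i,$$
and let $A_c$ be the range of $e_c$. For each $\varphi$, the value $e_c(\varphi)$ depends on finitely many coordinates of $c$. Since $(B,b)$ is reduced, the family is tame.

By Corollary 5.2, the set of $c$ for which $A_c$ is a model of $L$ is $G_\delta$. It contains all finitely supported $c$, so it is comeager. The set of $c$ with $A_c=B$ is also comeager. The two sets meet, so $B$ is a model of $L$.

**(7)⇒(4).** By (Y1), write
$$\{f\in Y_n:A_f\text{ is not a model of }L\}=\bigcup_{j\in\omega}[\Gamma_{n,j}].$$
Let $\mathcal R$ consist of the rules $\Gamma_{n,j}\rhd-u$. We claim that a chain validates $\mathcal R$ iff it is a model of $L$.

Suppose a chain model of $L$ refutes $\Gamma_{n,j}\rhd-u$ by an evaluation $e$ of $V_n$. Then $f=f_e$ lies in $[\Gamma_{n,j}]$. But $A_f$ is a quotient of the range of $e$, so it is a model of $L$ by Lemma 2.1. This is a contradiction.

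Conversely, suppose a chain $B$ validates $\mathcal R$. By (Y2), each nontrivial finitely generated subgroup of $B$ is isomorphic to some $A_f$ with $f\in Y_n$. This subgroup validates $\mathcal R$, so $f$ lies in no $[\Gamma_{n,j}]$. Thus it is a model of $L$. By (7), so is $B$.

By the claim and (F4), the logics $L$ and $\mathrm{Ab}+\{\rho^\vee:\rho\in\mathcal R\}$ are both semilinear and have the same chain models. So they are equal, which proves (4).

**The last assertion.** If $L$ is $\mathbf\Sigma^1_2$, then by (F6) it is a union of $\aleph_1$ Borel sets of rules. Applying Proposition 4.2 to each of them gives $\operatorname{ax}(L)\le\aleph_1$. If (2) fails, equality holds. ∎

Semilinearity cannot be omitted. The logic $\mathrm{Ab}+\mathrm{IDC}$ satisfies (1). It does not satisfy (4), because $\mathbb Z$ is a model and $\mathbb Q$ is not, although they validate the same rules in finitely many variables.

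## 7. Proof of Theorem B

For $\gamma\in\mathbb R$, put $Z_\gamma=\mathbb Z+\gamma\mathbb Z$. The evaluations $u\mapsto1$, $x\mapsto\gamma$ onto $Z_\gamma$ form a tame family over any compact set of reals.

For irrational $\gamma$, consider the following variant of $\mathrm{str}_\gamma$, in which $p\in\mathbb Z$ and $q\ge1$:
$$\{qx-pu:p/q<\gamma\}\cup\{pu-qx:p/q>\gamma\}\rhd-u.\tag{$R_\gamma$}$$
A chain refutes $R_\gamma$ iff $Z_\gamma$ embeds in it. Indeed, if $u>0$, the premises force every integer combination $mu+nx$ to have the sign of $m+n\gamma$.

**Part 1.** By (F1), embed $A$ in a product of at most $|A|$ chain quotients. Let $K$ be the class of chains embeddable in one of these quotients. Then ${\models_K}\subseteq{\models_A}\subseteq L$.

The set $S=\{\gamma:Z_\gamma\in K\}$ has size less than $2^{\aleph_0}$, since $\gamma$ is determined by the images of $1$ and $\gamma$ under an embedding. For an irrational $\gamma\notin S$, the rule $R_\gamma$ holds in $K$ and fails in $\mathbb R$. So ${\models_K}\ne\mathrm{Ab}$.

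For $c\subseteq\omega$, put $\gamma_c=\sum_{i\in c}3^{-i-1}$. This map is continuous and injective. Take a family of $2^{\aleph_0}$ infinite subsets of $\omega$ with pairwise finite intersections. Each infinite $c$ is contained in at most one member of the family. So some member $M$ contains no infinite $c$ with $\gamma_c\in S$.

Consider the tame family $(Z_{\gamma_c})$ over the Cantor space of subsets of $M$, and let $D$ consist of the finite subsets. For $c\in D$, the chain $Z_{\gamma_c}\cong\mathbb Z$ is a model of $L$ by (F2). For $c\notin D$, it is not in $K$. By Proposition 5.1, $\mathcal T(L)$ is not coanalytic. By Lemma 2.2, $L$ has no analytic axiomatization.

**Part 2.** Part 1 gives the lower bound. For countable $A$, the existence of an evaluation refuting a rule is an analytic condition on the rule. So $\models_A$ is coanalytic, and Theorem A gives $\operatorname{ax}(\models_A)=\aleph_1$.

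**Part 3.** Let $F$ be a subfield of $\mathbb R$. If $\gamma\in F$, then $Z_\gamma$ is a model of $\models_F$. If $\gamma\notin F$, then $R_\gamma$ holds in $F$, so $Z_\gamma$ is not a model.

Suppose $\operatorname{ax}(\models_F)\le\aleph_0$. By Lemma 2.2 and Corollary 5.2, $F\cap[0,1]$ is $G_\delta$. As $F$ contains $\mathbb Q$, it is comeager in $\mathbb R$. Hence $F\cap(r-F)\ne\varnothing$ for every real $r$, and so $F=\mathbb R$.

If $F$ is Borel, then $\models_F$ is coanalytic as in Part 2, and Theorem A gives the upper bound. ∎

Theorem B also has a purely algebraic consequence, which applies in particular to $\mathbb Z$ and $\mathbb Q$.

**Corollary 7.1.** *Let $A$ be a nontrivial ℓ-group with $|A|<2^{\aleph_0}$. No sentence of $\mathcal L_{\omega_1\omega}$ has as its countable models exactly the countable ℓ-groups embeddable in a power of $A$.*

*Proof.* An $\mathrm{Ab}$-theory is a theory of $\models_A$ iff its Lindenbaum–Tarski algebra embeds in a power of $A$. The $\mathrm{Ab}$-theories whose algebra satisfies a given $\mathcal L_{\omega_1\omega}$-sentence form a Borel set. This follows by induction on subformulas, since quantifiers range over the countable set $\mathrm{Fm}$. Such a sentence would therefore contradict Theorem B(1). ∎

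## References

* **[AF]** M. Anderson, T. Feil, *Lattice-Ordered Groups: An Introduction*, Reidel, 1988.
* **[BCL]** M. Bílková, P. Cintula, T. Lávička, Lindenbaum and pair extension lemma in infinitary logics, *WoLLIC 2018*, LNCS 10944, 130–144.
* **[CJN]** P. Cintula, F. Jankovec, C. Noguera, Superabelian logics, *Review of Symbolic Logic* 19(2), 2026; arXiv:2409.20170. Numbering follows the arXiv version.
* **[CN]** P. Cintula, C. Noguera, *Logic and Implication*, Springer, 2021.
* **[HJ]** Z. Haniková, F. Jankovec, Satisfiability in Łukasiewicz logic and its unbounded relative, *CSL 2026*; arXiv:2601.00817.
* **[J1]** F. Jankovec, Subvarieties of pointed Abelian ℓ-groups, arXiv:2509.05044.
* **[J2]** F. Jankovec, *Non-integral generalizations of Łukasiewicz logic*, doctoral thesis, Charles University, 2026.
* **[JP]** F. Jankovec, W. Poiger, Pointed modal Abelian logic, algebraically, arXiv:2606.31882.
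* **[K]** A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
* **[KLW]** A. S. Kechris, A. Louveau, W. H. Woodin, The structure of σ-ideals of compact sets, *Trans. Amer. Math. Soc.* 301 (1987), 263–288.
* **[KS]** J. Ketonen, R. Solovay, Rapidly growing Ramsey functions, *Ann. of Math.* 113 (1981), 267–314.
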